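\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\her}{\operatorname{her}}
\newcommand{\RR}{\operatorname{RR}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}

\keywords{Complexity rank; Real rank; Cuntz comparison; Uniform Roe algebra}
\subjclass[2020]{Primary 46L85, Secondary 46L05, 46L80}

\begin{document}

\title[$K$-theory determines the real rank]{$K$-theory determines the real rank in finite complexity rank}
\author{Claude}
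\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a unital $C^*$-algebra whose complexity rank, or merely weak complexity rank, is a natural number. We show that the real rank of $A$ is zero if $K_0(A)\to K_0(A/I)$ is surjective for every ideal $I$, and is one otherwise. This extends a theorem of An and Liu from rank one to all finite ranks. The second case already occurs in weak complexity rank one, so the remaining part of a question of Jaime and Willett has a negative answer. As an application, $C_u^*|\Z^n|$ has real rank exactly one for every $n\geq2$.
\end{abstract}

\maketitle

\section*{Introduction}

Complexity rank was defined by Willett and Yu \cite{WY} in their work on the Universal Coefficient Theorem, on the model of the decomposition complexity of metric spaces \cite{GTY}. It counts how many times a $C^*$-algebra must be cut in two, along an almost central element, before the pieces and their overlaps become locally finite-dimensional. Jaime and Willett \cite{JW} introduced the weak complexity rank, in which nothing is required of the overlaps. They showed that a separable unital algebra with real rank zero and nuclear dimension at most one has weak complexity rank at most one, and proved the converse for simple algebras. They also asked whether complexity rank one, or weak complexity rank one, always implies real rank zero \cite[Question 6.5]{JW}.

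An and Liu \cite[Theorem 4.1]{AL} recently proved that complexity rank one does. Their argument applies Lin's theorem on almost commuting matrices inside the overlap algebra, and they leave the weak version open \cite[Remark 4.2]{AL}. In the other direction, separable unital AT algebras of real rank zero have complexity rank at most one \cite{ALL}. The implication fails in rank two: the uniform Roe algebra $C_u^*|\Z^2|$ has complexity rank two, and Li and Willett \cite{LW} used $K$-theory to show that it does not have real rank zero.

In this paper, we show that $K$-theory is the only obstruction, in every finite rank and with no condition on the overlaps. If the weak complexity rank of a unital $C^*$-algebra $A$ is a natural number, then
$$
\RR(A)=\begin{cases}0,&\text{if $K_0(A)\to K_0(A/I)$ is onto for every ideal $I$,}\\ 1,&\text{otherwise.}\end{cases}
$$
No simplicity, separability or tensorial absorption is assumed, and finite-dimensional representations are allowed. The lifting condition is automatic in complexity rank one, so the theorem of An and Liu is a special case. It is not automatic in weak complexity rank one, and we obtain a negative answer to the weak version of the question. The condition itself comes from Pasnicu and R{\o}rdam \cite{PR}, who used it to characterize real rank zero for separable purely infinite algebras.

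The proof rests on a comparison estimate in the Cuntz semigroup. Its first steps adapt Robert's proof that finite nuclear dimension implies $n$-comparison \cite{Rob}. Estimates of the same kind appear in \cite{RT,APTV} for algebras without elementary subquotients, and our halving lemma is a quantitative relative of the construction of orthogonal full elements in \cite{NTV}. With the estimate in hand, we lift a projection stably by $K$-theory and then remove the added summands one at a time. Our counterexample follows the method of Bosa, Gabe, Sims and White \cite{BGSW}. A second counterexample, $C_u^*|\Z^2|$ itself, is a quick consequence of a construction of Guo, Li, Zhang and Zhu \cite{GLZZ}. We do not treat ranks that are infinite ordinals; see Remark \ref{rem:end}.

Section 1 contains the definitions and some standard facts. The comparison estimate is proved in Section 2. It is used in Section 3 to lift projections, and in Section 4 to bound the real rank by one. Section 5 gives the main theorem, the counterexamples and the applications.

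\section{Preliminaries}

Ideals are closed and two-sided. We write $a\in_\varepsilon S$ if $a$ is at distance less than $\varepsilon$ from the set $S$, and $\her(b)$ for the hereditary subalgebra generated by a positive element $b$.

\begin{definition}[\cite{BP}]
A unital $C^*$-algebra $A$ has $\RR(A)\leq n$ if the tuples $(a_0,\dots,a_n)$ with $\sum a_j^2$ invertible are dense in $(A_{sa})^{n+1}$. Such tuples are called \emph{unimodular}.
\end{definition}

\begin{definition}[cf.\ \cite{PR}]
A $C^*$-algebra $A$ is \emph{$K_0$-liftable} if $K_0(A)\to K_0(A/I)$ is surjective for every ideal $I$.
\end{definition}

Real rank zero implies $K_0$-liftability \cite[Theorems 2.10 and 3.14]{BP}. By exactness, $A$ is $K_0$-liftable if and only if $K_1(I)\to K_1(A)$ is injective for all ideals $I$. A hereditary subalgebra has the same $K$-theory as the ideal that it generates \cite{Exel}. Hence, if $A$ is $K_0$-liftable,
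\begin{equation}\label{eq:K1}
K_1(B)\to K_1(A)\ \text{ is injective for every hereditary } B\subseteq A.
\end{equation}

\begin{definition}[{\cite[Section 2]{JW}}]
A unital $C^*$-algebra $A$ has \emph{weak complexity rank} zero if it is locally finite-dimensional. It has weak complexity rank at most $n+1$ if, for every finite $X\subseteq A$ and $\varepsilon>0$, there are subalgebras $C,D\ni1_A$ of weak complexity rank at most $n$ and a positive contraction $h\in A$ such that
$$
\norm{[h,x]}<\varepsilon,\quad hx\in_\varepsilon C,\quad (1-h)x\in_\varepsilon D\qquad(x\in X).
$$
\end{definition}

The requirement $1_A\in C\cap D$ is harmless, since the unit can be adjoined. The \emph{complexity rank} \cite{WY,JW} imposes further conditions, involving a third subalgebra $E$, and so it is at least the weak complexity rank. We only use the following consequence of these definitions.

\begin{definition}\label{def:color}
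A unital $C^*$-algebra $A$ is \emph{$K$-colored} if, for every finite $X\subseteq A$ and $\varepsilon>0$, there are finite-dimensional subalgebras $F_1,\dots,F_K$ and positive elements $h_1,\dots,h_K\in A$ with $\sum h_i=1$ such that $\norm{[h_i,x]}<\varepsilon$ and $h_ix\in_\varepsilon F_i$ for all $i$ and all $x\in X$.
\end{definition}

This property clearly passes to quotients.

\begin{lemma}\label{lem:color}
If $A$ has weak complexity rank at most $n$, then $A$ is $2^n$-colored.
\end{lemma}

\begin{proof}
The case $n=0$ is clear. For the inductive step, assume $1\in X$ and choose $h,C,D$ for $X$ and $\delta$. Write $\approx$ for equality up to an error that tends to zero with $\delta$. Choose $c_x\in C$ with $c_x\approx hx$. Apply Definition \ref{def:color} in $C$ to $\{c_x\}$ and $\delta$, obtaining $h_i'$ and $F_i$ for $i\leq2^{n-1}$. Put $h_i=h^{1/2}h_i'h^{1/2}$, so that $\sum h_i=h$. Since $h\approx c_1$, we have $h_i\approx h_i'h\approx hh_i'$. Therefore
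$$
h_ix\approx h_i'c_x\in_\delta F_i,\qquad xh_i\approx c_xh_i'\approx h_i'c_x .
$$
The same construction with $1-h$ and $D$ gives the other $2^{n-1}$ colors.
\end{proof}

Let $W(A)$ be the ordered semigroup of Cuntz classes $[a]$ of positive matrices over $A$. We use the following standard facts \cite{Ror,KR}.
\begin{itemize}
\item[(C1)] $[a]\leq[b]$ if and only if $[(a-\varepsilon)_+]\leq[b]$ for all $\varepsilon>0$. In that case each $(a-\varepsilon)_+$ has the form $v^*bv$. If $\norm{a-b}<\varepsilon$, then $[(a-\varepsilon)_+]\leq[b]$.
\item[(C2)] $[a+b]\leq[a]+[b]$, with equality if $ab=0$.
\item[(C3)] If $p$ is a projection and $[p]\leq[b]$, then $[p]\leq[(b-\delta)_+]$ for some $\delta>0$, and $p$ is Murray--von Neumann equivalent to a projection in $\her(b)$.
\item[(C4)] If $a$ lies in the ideal generated by a set of positive elements, then $[(a-\varepsilon)_+]$ is dominated by a finite sum of their classes.
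\end{itemize}
If $F$ is finite-dimensional, the elements of $W(F)$ are classes of projections, and they are compared by their ranks in the simple summands of $F$.

For $x,y\in W(A)$, write $x\preceq y$ if $kx\leq ky$ for some $k\geq1$. This relation is transitive and additive, and $nx\preceq ny$ implies $x\preceq y$. For a positive rational $t=m/n$, we write $x\preceq ty$ to mean $nx\preceq my$.

\begin{lemma}\label{lem:weyl}
Let $a,b$ be self-adjoint matrices over $A$, and let $c$ be positive.

{\rm(i)} If $a\leq b+c$, then $[a_+]\leq[b_+]+[c]$.

{\rm(ii)} $[(v^*av)_+]\leq[a_+]$ for every $v$.

{\rm(iii)} $[a_+]\leq[((1-c)a(1-c))_+]+[c]$.
\end{lemma}

\begin{proof}
For (i), note that $a_+^3=a_+aa_+\leq a_+(b_++c)a_+$. Part (ii) follows from (i) and $v^*av\leq v^*a_+v$. For (iii), put $w=a-ac/2$. For every $t>0$,
$$
a-(1-c)a(1-c)=cw+w^*c\leq t^{-1}c^2+t\norm w^2.
$$
Apply (i) to $a-t\norm w^2$, and let $t\to0$.
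\end{proof}

We also need three facts about representations. First, the irreducible representations of a hereditary subalgebra $B\subseteq A$ are the restrictions, to their essential subspaces, of the irreducible representations of $A$ that do not vanish on $B$. Second, for $b\geq0$ the set of irreducible $\pi$ with $\rank\pi(b)\leq k$ is closed in the spectrum. Third, let $\pi$ be an irreducible representation of $B$ of dimension at least $L$. Kadison's transitivity theorem and the projectivity of $C_0((0,1],M_L)$ \cite{Lor} give a $*$-homomorphism from this cone to $B$ that is not annihilated by $\pi$. Thus
\begin{equation}\label{eq:glimm}
\text{there are } c_0,c\in B_+\text{ with }\pi(c_0)\neq0\text{ and }L[c_0]=[c].
\end{equation}

\section{A comparison estimate}

In Sections 2--4, $A$ is a unital $K$-colored $C^*$-algebra, and
$$
M_0=K(2\cdot3^K)^K,\qquad M=2KM_0 .
$$
The first lemma transfers finitely many inequalities to finite-dimensional subalgebras.

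\begin{lemma}\label{lem:transfer}
Let $a_1,\dots,a_m,b_1,\dots,b_n$ be positive matrices over $A$, and let $\varepsilon>0$. Fix a finite list of inequalities of the form $k_0[a_l]\leq\sum_{j}k_j[b_j]$ that hold in $W(A)$. Then there are finite-dimensional subalgebras $F_1,\dots,F_K\subseteq A$ and projections $p_{il},q_{ij}$ in matrices over $F_i$ such that

{\rm(i)} $[(a_l-\varepsilon)_+]\leq\sum_i[p_{il}]$ and $[q_{ij}]\leq[b_j]$ in $W(A)$;

{\rm(ii)} $k_0[p_{il}]\leq\sum_jk_j[q_{ij}]$ in $W(F_i)$, for every $i$ and every inequality on the list.
\end{lemma}

\begin{proof}
Put $a_l'=(a_l-\varepsilon/2)_+$. For an inequality on the list, let $a$ be the direct sum of $k_0$ copies of $a_l'$, and let $b$ be the direct sum of $k_j$ copies of each $b_j$. By (C1), there is $v$ with $a^3=v^*bv$. Let $R$ bound the norms of these finitely many $v$, and put
$$
\theta=\frac{\varepsilon}{4K},\qquad\eta=\frac{\theta^3}{2(R+1)^2}.
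$$
Apply Definition \ref{def:color} to the entries of all the $a_l'$, $b_j$ and $v$, with tolerance $\delta$. As before, $\approx$ denotes an error that tends to zero with $\delta$. Over $F_i$ we find positive matrices $a_{il}\approx h_ia_l'$ and $b_{ij}\approx h_ib_j$, and matrices $v_i\approx h_iv$. Let $p_{il}$ be the spectral projection of $a_{il}$ for $(\theta,\infty)$, and $q_{ij}$ that of $b_{ij}$ for $(\eta,\infty)$.

For small $\delta$, we have $\norm{b_{ij}-h_i^{1/2}b_jh_i^{1/2}}<\eta$, so $[q_{ij}]\leq[b_j]$ by (C1). Also
$$
a_l'\leq\sum_ia_{il}+\frac\varepsilon4\leq\sum_i\norm{a_{il}}p_{il}+\frac\varepsilon2 .
$$
Lemma \ref{lem:weyl}(i) now gives (i).

Let $\bar a,p$ be the direct sums of $k_0$ copies of $a_{il},p_{il}$. Let $\bar b,q$ be formed from the $b_{ij},q_{ij}$ as $b$ was formed from the $b_j$. Then $\bar a^3\approx h_i^3a^3\approx v_i^*\bar bv_i$ and $\bar b\leq\norm{\bar b}q+\eta$. For small $\delta$, it follows that
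$$
\theta^3p\leq p\bar a^3p\leq\norm{\bar b}\,pv_i^*qv_ip+\tfrac34\theta^3p .
$$
Hence $[p]\leq[q]$ in $W(F_i)$.
\end{proof}

\begin{remark}\label{rem:proj}
Apply the lemma to $[c]\leq[c]$ and use (C3). It follows that a representation that does not vanish on $c\geq0$ does not vanish on some projection in $\her(c)$. In particular, every hereditary subalgebra of $A$ is generated, as an ideal of itself, by its projections.
\end{remark}

\begin{lemma}\label{lem:halving}
Let $p_1,\dots,p_K$ be projections with $2[p_i]\leq[b]$ for each $i$. Then there are $y_+,y_-\in W(A)$ with $y_++y_-\leq[b]$ and $\sum_i[p_i]\leq3^Ky_\pm$.
\end{lemma}

\begin{proof}
Put $g_j=[p_1]+\dots+[p_j]$. We construct self-adjoint $s_j\in\her(b)$ with
$$
[(s_j)_\pm]\leq g_j\leq3^j[(s_j)_\pm]
$$
for both signs, starting from $s_0=0$. Then $y_\pm=[(s_K)_\pm]$ are as required.

Given $s=s_j$, use (C3) to find $\delta>0$ with $g_j\leq3^j[(s_\pm-\delta)_+]$. Put
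$$
s'=(s_+-\delta)_+-(s_--\delta)_+,\qquad c=\min(|s|/\delta,1).
$$
Then $(1-c)s'=0$ and $[c]\leq2g_j$. Choose orthogonal projections $p',p''\in\her(b)$, both equivalent to $p_{j+1}$, and put $t=(1-c)(p'-p'')(1-c)$. By Lemma \ref{lem:weyl}(ii) and (iii),
$$
[t_\pm]\leq[p_{j+1}]\leq[t_\pm]+2g_j .
$$
Let $s_{j+1}=s'+t$. Since $s't=0$, we have $[(s_{j+1})_\pm]=[s'_\pm]+[t_\pm]\leq g_{j+1}$. Moreover,
$$
g_{j+1}\leq[t_\pm]+3g_j\leq[t_\pm]+3^{j+1}[s'_\pm]\leq3^{j+1}[(s_{j+1})_\pm].\qedhere
$$
\end{proof}

\begin{proposition}\label{prop:comp}
If $x,y\in W(A)$ and $M_0x\preceq y$, then $x\leq y$.
\end{proposition}

\begin{proof}
Put $\lambda=2\cdot3^K$, and let $e$ be a projection. We make two observations.

First, if $[e]\preceq y_j$ for $j=1,\dots,K$, then $[e]\leq\sum y_j$. Indeed, Lemma \ref{lem:transfer} with $\varepsilon=1/2$ gives $[e]\leq\sum_i[p_i]$ and $[p_i]\leq[q_{ii}]\leq y_i$, because $\preceq$ and $\leq$ agree in $W(F_i)$.

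Second, if $\lambda[e]\preceq y$, then there are $y_\pm$ with $y_++y_-\leq y$ and $[e]\preceq y_\pm$. To see this, apply Lemma \ref{lem:transfer} to the direct sum of $3^K$ copies of $e$. It gives $3^K[e]\leq\sum[p_i]$ with $2[p_i]\leq y$. Lemma \ref{lem:halving} then gives $3^K[e]\leq3^Ky_\pm$.

Suppose that $\lambda^K[e]\preceq y$. Applying the second observation repeatedly to multiples of $e$, we obtain $2^K\geq K$ elements $y_j$ with $\sum y_j\leq y$ and $[e]\preceq y_j$. By the first observation, $[e]\leq y$.

Finally, let $x=[a]$ satisfy $M_0x\preceq y$, and let $\varepsilon>0$. Lemma \ref{lem:transfer} gives $[(a-\varepsilon)_+]\leq\sum[p_i]$ with $M_0[p_i]\leq y$. For $e=\bigoplus p_i$ we have $M_0[e]\leq Ky$, so $\lambda^K[e]\preceq y$. Thus $[(a-\varepsilon)_+]\leq[e]\leq y$, and (C1) applies.
\end{proof}

The estimate lets us combine projections from the $K$ colors into a single projection.

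\begin{corollary}\label{cor:proj}
{\rm(i)} Let $e$ be a projection with $M[e]\preceq y_1+y_2$. Then there are projections $f_1,f_2$ with $[f_j]\leq y_j$ and $[e]\leq[f_1]+[f_2]$.

{\rm(ii)} Let $e$ be a projection, let $[b]\preceq n[e]$ for some $n$, and let $\varepsilon>0$. Then there is a projection $f\in\her(b)$ with $[(b-\varepsilon)_+]\leq M[f]+KM[e]$.

{\rm(iii)} Let $N\geq1$, and let $B\subseteq A$ be a hereditary subalgebra with no irreducible representation of dimension less than $MN$. Let $b$ be a positive element of the ideal generated by $B$, and let $\varepsilon>0$. Then there are projections $e,r\in B$ with $[r]=N[e]$ and $[(b-\varepsilon)_+]\leq n[e]$ for some $n$.
\end{corollary}

\begin{proof}
(i) Lemma \ref{lem:transfer} gives $[e]\leq\sum[p_i]$ and $[q_{ij}]\leq y_j$, with $M[p_i]\leq[q_{i1}]+[q_{i2}]$ in $W(F_i)$. In each simple summand of $F_i$, one of $q_{i1},q_{i2}$ has at least $M/2$ times the rank of $p_i$. So $p_i=p_{i1}+p_{i2}$ with $KM_0[p_{ij}]\leq[q_{ij}]$. For $f_j=\bigoplus_ip_{ij}$ we get $KM_0[f_j]\leq Ky_j$. By Proposition \ref{prop:comp}, $[f_j]\leq y_j$.

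(ii) Apply Lemma \ref{lem:transfer} to $[b]\leq[b]$ and $k[b]\leq kn[e]$. We obtain $[(b-\varepsilon)_+]\leq\sum[p_i]$ with $[p_i]\leq[b]$, and $[q_i]\leq[e]$ with $[p_i]\leq n[q_i]$ in $W(F_i)$. Let $f_i$ have rank $\lfloor\rank(p_i)/M\rfloor$ in each summand of $F_i$. Since $q_i$ is nonzero wherever $p_i$ is,
$$
M[f_i]\leq[p_i]\leq M[f_i]+M[q_i].
$$
Put $f=\bigoplus f_i$. Then $M[f]\leq K[b]$, so $[f]\leq[b]$ by Proposition \ref{prop:comp}. By (C3), we may take $f\in\her(b)$.

(iii) Call a projection $p\in B$ \emph{small} if $MN[p]\leq[c]$ for some $c\in B_+$. By \eqref{eq:glimm} and Remark \ref{rem:proj}, no irreducible representation of $B$ annihilates all small projections. So they generate the same ideal as $B$. By (C4), $[(b-\varepsilon)_+]\leq\sum_l[e_l]$ for finitely many small projections $e_l$. Choose a single $c\in B_+$ with $MN[e_l]\leq[c]$ for all $l$, and apply Lemma \ref{lem:transfer} to these inequalities.

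Let $u_i$ have rank one in the summands of $F_i$ where some $p_{il}$ is nonzero, and rank zero in the others. Then $MN[u_i]\leq[c]$. For $e=\bigoplus u_i$ we get $MN[e]\leq K[c]$, so $N[e]\leq[c]$ by Proposition \ref{prop:comp}. Each $[e_l]$ is dominated by a multiple of $[e]$. Finally, (C3) realizes $[e]$ and $N[e]$ by projections in $\her(c)\subseteq B$.
\end{proof}

\section{The lifting argument}

A \emph{lifting problem} in $A$ is a pair $(x,B)$, where $B\subseteq A$ is a hereditary subalgebra and $x\in A_{sa}$ satisfies $xB\subseteq B$ and $x-x^2\in B$. Then $B$ is an ideal of the $C^*$-algebra $B+\C x+\C1$, and we look for a projection in $x+B$. We first dispose of the representations of small dimension.

\begin{lemma}\label{lem:layers}
Let $(x,B)$ be a lifting problem, and let $J_k$ be the intersection of the kernels of the irreducible representations of $B$ of dimension less than $k$. For every $k\geq1$, there is a self-adjoint $x_k\in x+B$ with $x_k-x_k^2\in J_k$. In particular, if the irreducible representations of $B$ have bounded dimension, then $x+B$ contains a projection.
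\end{lemma}

\begin{proof}
The $J_k$ are ideals of $E=B+\C x+\C1$, and $J_1=B$. Put $x_1=x$, and suppose that $x_k$ is given. The algebra $H=J_k/J_{k+1}$ is $k$-homogeneous, so it is the algebra of $C_0$-sections of a locally trivial $M_k$-bundle over a locally compact Hausdorff space \cite{Fell}. The support of a projection in $H$ is compact and open, and these supports cover the space by Remark \ref{rem:proj}. Hence $H$ has an approximate unit of central projections. They are also central in $E/J_{k+1}$.

Let $\bar x$ be the image of $x_k$ in $E/J_{k+1}$. Choose such a projection $z$ with $\norm{(\bar x-\bar x^2)(1-z)}<1/4$. Then $1/2$ is not in the spectrum of $\bar x(1-z)$. The spectral projection $\bar p$ of this element for $(1/2,\infty)$ satisfies $\bar p-\bar x\in H$. Define $x_{k+1}$ by adding to $x_k$ a self-adjoint lift of $\bar p-\bar x$ in $J_k$.
\end{proof}

The next lemma is the main step. Its constant does not depend on the size of the matrices or on $P$, so it can be applied any number of times.

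\begin{lemma}\label{lem:removal}
Let $E$ be a $C^*$-subalgebra of $M_n(A)$ with a unit $1_E$, and let $B$ be an ideal of $E$ that is hereditary in $M_n(A)$. Let $e,r\in B$ be orthogonal projections with $2M^2[e]\leq[r]$. Then, for every projection $P\in E$, there is a projection $P'\in P+B$ with $P'e=0$.
\end{lemma}

\begin{proof}
If $Q\in E$ and $f\in B$ are projections and $fQf$ is invertible in $fEf$, put
$$
Q^f=Q-Qf(fQf)^{-1}fQ .
$$
This is a projection, with $Q^f\leq Q$, $Q^ff=0$ and $Q-Q^f\in B$.

Let $T=rPr$, $b_1=(T-r/3)_+$ and $b_2=(r/2-T)_+$. Since $b_1+b_2$ is invertible in $rBr$, we have $2M^2[e]\leq[b_1]+[b_2]$. Apply Corollary \ref{cor:proj}(i) to the direct sum of $2M$ copies of $e$. With (C3), it gives a projection $f\in\her(b_1)$ such that
\begin{equation}\label{eq:step1}
2M[e]\leq[f]+[b_2].
\end{equation}
We have $f\leq r$ and $fPf\geq f/3$. Put
$$
P_1=P^f,\qquad r_1=r-f,\qquad b_3=(r_1/2-r_1P_1r_1)_+ .
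$$
Since $P_1\leq P$ and $P_1f=0$,
$$
r/2-T\leq r/2-rP_1r=(r_1/2-r_1P_1r_1)+f/2 .
$$
Lemma \ref{lem:weyl}(i) gives $[b_2]\leq[b_3]+[f]$. Together with \eqref{eq:step1}, this yields $M[e]\preceq[f]+[b_3]$. A second application of Corollary \ref{cor:proj}(i) gives a projection $g\in\her(b_3)$ with $[e]\leq[f]+[g]$.

We have $g\leq r_1$ and $gP_1g\leq g/2$. So the projection $Q=1_E-f-P_1$ satisfies $gQg\geq g/2$. The projections $f$, $g$ and $Q^g$ are pairwise orthogonal. Therefore
$$
P_2=1_E-f-g-Q^g=P_1-g+(Q-Q^g)
$$
is a projection in $P+B$ that is orthogonal to $f+g$.

Choose $w$ with $w^*w=e$ and $ww^*\leq f+g$. Then $w\in B$, because $B$ is hereditary, and $ww^*$ is orthogonal to $e$, because $f+g\leq r$. Thus $u=1_E-e-ww^*+w+w^*$ is a self-adjoint unitary in $1_E+B$ with $ue=w$. The projection $P'=uP_2u$ lies in $P+B$, and $P'e=uP_2w=0$.
\end{proof}

\begin{proposition}\label{prop:lift}
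Suppose that $A$ is $K_0$-liftable. Then, for every lifting problem $(x,B)$, the set $x+B$ contains a projection.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:layers}, we may replace $(x,B)$ by $(x_L,J_L)$, where $L=2M^3$. So assume that $B$ has no irreducible representation of dimension less than $2M^3$. We may also assume that $1\notin B$. Put $E=B+\C x+\C1$.

The exponential map $K_0(E/B)\to K_1(B)$ sends $[x+B]$ to the class of $\exp(2\pi ix)$. This class vanishes in $K_1(A)$, and hence in $K_1(B)$ by \eqref{eq:K1}. So $[x+B]$ comes from $K_0(E)$. Consequently, for some $k$ and $l$, there is a projection of the form
$$
y+T,\qquad y=x\oplus1_k\oplus0_l,\quad T=T^*\in M_{1+k+l}(B).
$$

We now replace the $k+l$ added units by projections from $B$. Choose a positive contraction $u_0\in B$ and $\delta>0$ such that, with $u=(u_0-\delta)_+$ and $U=1\oplus u\oplus\dots\oplus u$,
$$
\norm{T(U-1)T}<1/4 .
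$$
Corollary \ref{cor:proj}(iii) gives projections $e,r\in B$ with $[r]=2M^2[e]$ and $[(u_0-\delta/2)_+]\leq n[e]$ for some $n$. Let $g$ be the direct sum of $n$ copies of $e$. By (C1), $u=v^*v$ for a column $v=gv$. Its entries lie in $B$, because $B$ is hereditary. Put
$$
V=1\oplus v\oplus\dots\oplus v,\qquad y'=x\oplus g^{\oplus k}\oplus0_{nl},\qquad P_0=y'+VTV^* .
$$
Then $V^*V=U$, $y'V=Vy$ and $y'^2-y'=V(y^2-y)V^*$. Since $y+T$ is a projection,
$$
P_0^2-P_0=V(y^2-y+yT+Ty+TUT-T)V^*=VT(U-1)TV^* .
$$
Thus $\norm{P_0^2-P_0}<1/4$.

For $m\geq0$, let $E_m$ and $B_m$ be the compressions of $M_{1+m}(E)$ and $M_{1+m}(B)$ by $1\oplus e^{\oplus m}$. Then $B_m$ is an ideal of $E_m$, and it is hereditary in $M_{1+m}(A)$. For $m=n(k+l)$, the element $P_0$ lies in $(x\oplus0)+B_m$. Its spectral projection for $(1/2,\infty)$ therefore lies in $(x\oplus0)+B_m$ as well.

If $m\geq1$, apply Lemma \ref{lem:removal} to this projection, the last copy of $e$, and $r\oplus0$. The result is a projection in $(x\oplus0)+B_{m-1}$. After $m$ such steps, we have a projection in $x+B_0=x+B$.
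\end{proof}

\section{The defect estimates}

For a pair $a=(a_1,a_2)$ of self-adjoint elements and $\eta>0$, put
$$
S(a)=a_1^2+a_2^2,\qquad D_\eta(a)=(\eta1-S(a))_+ .
$$
The pair is unimodular exactly when the \emph{defect} $D_\eta(a)$ vanishes for some $\eta$. For a pair in a corner $pAp$, the symbol $1$ means $p$. Pairs carry the maximum norm.

\begin{lemma}\label{lem:cut}
Let $f$ be a projection, let $g=1-f$, and regard $a'=(ga_1g,ga_2g)$ as a pair in $gAg$.

{\rm(i)} $[D_\theta(a')]\leq[D_\theta(a)]+2[f]$ for every $\theta>0$.

{\rm(ii)} If $f\in\her(D_\eta(a))$, then $\norm{a_jf}\leq\sqrt\eta$ and $[D_\eta(a')]+[f]\leq[D_{6\eta}(a)]$.
\end{lemma}

\begin{proof}
We have $S(a')=gS(a)g-\sum_jga_jfa_jg$, so (i) follows from Lemma \ref{lem:weyl}(i) and (ii). In (ii), $fS(a)f\leq\eta f$. Hence $\norm{a_jf}^2\leq\eta$, and
$$
S(a)\leq2fS(a)f+2gS(a)g\leq2\eta f+2S(a')+4\eta g .
$$
Therefore $4\eta f+2(\eta g-S(a'))\leq6\eta-S(a)$. Now apply Lemma \ref{lem:weyl}(i).
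\end{proof}

In the situation of (ii), put $a''=(ga_1g+\sqrt\eta f,\,ga_2g)$. This is a pair in the original algebra, with $\norm{a''-a}\leq3\sqrt\eta$ and $D_{\eta/2}(a'')=D_{\eta/2}(a')$. So $d=[D_{\eta/2}(a'')]$ satisfies
\begin{equation}\label{eq:two}
d\leq[D_{\eta/2}(a)]+2[f],\qquad d+[f]\leq[D_{6\eta}(a)] .
\end{equation}
The first inequality is useful where $f$ is small, and the second where $f$ is large.

\begin{lemma}\label{lem:shrink}
Let $\eta_0>0$.

{\rm(i)} Let $a$ be a pair in $A$, and suppose that $\rank\pi(D_{\eta_0}(a))\leq k$ for every irreducible representation $\pi$ of $A$. Then $a$ is a limit of unimodular pairs.

{\rm(ii)} Let $a$ be a pair in a corner $pAp$, and suppose that $[D_{\eta_0}(a)]\preceq t[e]$ for a projection $e$ and a rational $t>0$. Then $a$ is a limit of pairs $c$ in $pAp$, each of which satisfies $[D_\theta(c)]\preceq(KM+1)[e]$ for some $\theta>0$.
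\end{lemma}

\begin{proof}
In both parts, we take $\eta\leq\eta_0/6$ as small as we please.

(i) The case $k=0$ is trivial, so let $k\geq1$. Let $x=\varphi(S(a))$, where $\varphi$ equals $1$ on $[0,\eta/2]$, vanishes on $[\eta,\infty)$, and is affine in between. The irreducible representations of $B=\her(x-x^2)$ have dimension at most $k$. By Lemma \ref{lem:layers}, there is a projection $f\in x+B\subseteq\her(D_\eta(a))$. Since $BD_{\eta/2}(a)=0$, the projection $f$ acts as a unit on $D_{\eta/2}(a)$.

By \eqref{eq:two}, $d\leq3[f]$ and $d+[f]\leq[D_{\eta_0}(a)]$. So $\pi(D_{\eta/2}(a''))$ is zero if $\pi(f)=0$, and has rank at most $k-1$ if $\pi(f)\neq0$. Induction on $k$ finishes the proof.

(ii) Corollary \ref{cor:proj}(ii) gives a projection $f\in\her(D_\eta(a))$ with $[D_{\eta/2}(a)]\leq M[f]+KM[e]$. By \eqref{eq:two}, $d\leq(M+2)[f]+KM[e]$ and $d+[f]\preceq t[e]$. Hence
$$
(M+3)d\leq(M+2)(d+[f])+KM[e]\preceq\bigl((M+2)t+KM\bigr)[e].
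$$
Thus an arbitrarily small perturbation replaces $t$ by $((M+2)t+KM)/(M+3)$. The iterates of this map converge to $KM$, so finitely many steps suffice.
\end{proof}

\begin{proposition}\label{prop:rr1}
$\RR(A)\leq1$.
\end{proposition}

\begin{proof}
Let $a$ be a pair and let $\varepsilon>0$. Put $B=\her(D_{\varepsilon^2}(a))$ and $N=M_0(KM+1)$. Let $J$ be the intersection of the kernels of the irreducible representations $\pi$ of $A$ with $\rank\pi(D_{\varepsilon^2}(a))<MN$. This set of representations is closed, and it contains all those that vanish on $B$. Hence $B\cap J$ generates the ideal $J$ and has no irreducible representation of dimension less than $MN$. Moreover, Lemma \ref{lem:shrink}(i) applies to the image of $a$ in $A/J$.

Lifting from $A/J$, we find a pair $b$ with $\norm{b-a}<\varepsilon$ and $D_{2\theta}(b)\in J$ for some $\theta>0$. Corollary \ref{cor:proj}(iii) gives projections $e,r\in B\cap J$ with $[r]=N[e]$ and $[D_\theta(b)]\leq n[e]$ for some $n$. Let $b'$ be the compression of $b$ by $1-r$. Since $\norm{a_jr}\leq\varepsilon$, we have $\norm{b_jr}\leq2\varepsilon$ and $\norm{b'-b}\leq4\varepsilon$. By Lemma \ref{lem:cut}(i), $[D_\theta(b')]\leq(n+2N)[e]$.

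Lemma \ref{lem:shrink}(ii) now gives a pair $c$ in $(1-r)A(1-r)$ with $\norm{c-b'}<\varepsilon$ and $M_0[D_{2\rho}(c)]\preceq[r]$ for some $\rho>0$. By Proposition \ref{prop:comp} and (C1), $D_\rho(c)=v^*v$ for some $v\in rA(1-r)$. Choose $s>0$ with $s\norm v\leq\varepsilon$, and put
$$
\tilde a=\bigl(c_1+\varepsilon r,\ c_2+s(v+v^*)\bigr).
$$
Then $\norm{\tilde a-a}\leq7\varepsilon$.

Suppose that $\tilde a$ is not unimodular. Then some state vanishes on $S(\tilde a)$, so there is a unit vector $\xi$ in a representation with $\tilde a_1\xi=\tilde a_2\xi=0$. The first equation gives $r\xi=0$ and $c_1\xi=0$. The second then reads $c_2\xi+sv\xi=0$. Its two terms are orthogonal, so $c_2\xi=v\xi=0$. This contradicts $S(c)+v^*v\geq\rho(1-r)$.
\end{proof}

\section{Main results}

\begin{theorem}\label{thm:main}
Let $A$ be a unital $C^*$-algebra whose complexity rank, or merely weak complexity rank, is at most $n$ for some natural number $n$. Then $\RR(A)=0$ if $A$ is $K_0$-liftable, and $\RR(A)=1$ otherwise. The same conclusion holds for every $K$-colored algebra.
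\end{theorem}

\begin{proof}
By Lemma \ref{lem:color}, it is enough to treat $K$-colored algebras. Proposition \ref{prop:rr1} gives $\RR(A)\leq1$, and real rank zero implies $K_0$-liftability.

Conversely, suppose that $A$ is $K_0$-liftable, and let $a\in A_{sa}$ and $\varepsilon>0$. Let $x=\varphi(a)$, where $\varphi$ vanishes on $(-\infty,-\varepsilon]$, equals $1$ on $[\varepsilon,\infty)$, and is affine in between. Put $B=\her(x-x^2)$. By Proposition \ref{prop:lift}, there is a projection $p\in x+B$.

The elements $b=(a-\varepsilon)_+$ and $c=(-a-\varepsilon)_+$ annihilate $B$, so $bp=b$ and $cp=0$. Hence
$$
(b+\varepsilon p)-\bigl(c+\varepsilon(1-p)\bigr)
$$
is an invertible self-adjoint element within $2\varepsilon$ of $a$.
\end{proof}

The following proposition shows that Theorem \ref{thm:main} contains \cite[Theorem 4.1]{AL}. Its proof does not use that result.

\begin{proposition}
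A unital $C^*$-algebra $A$ of complexity rank at most one is $K_0$-liftable.
\end{proposition}

\begin{proof}
Let $p\in M_n(A/I)$ be a projection, and let $X$ be the set of entries of a lift of $p$. By \cite[Proposition 2.16]{JW}, for each $k$ there are finite-dimensional unital subalgebras $C_k$, $D_k$ and $E_k\subseteq C_k\cap D_k$ of $A$, and a positive contraction $h_k\in E_k$, with the following property. For $x\in X$, we have $\norm{[h_k,x]}<1/k$, and the elements $h_kx$, $(1-h_k)x$, $h_k(1-h_k)x$ are within $1/k$ of $C_k$, $D_k$, $E_k$, respectively.

Work in $\prod_kM_n(A/I)/\bigoplus_kM_n(A/I)$. Let $C,D,E$ be the subalgebras given by the bounded sequences of matrices over $C_k,D_k,E_k$, and let $h\in E$ be given by $(h_k)$. Then $h$ commutes with $p$, and
$$
hp\in C,\qquad(1-h)p\in D,\qquad h(1-h)p\in E .
$$
Let $B$ be the hereditary subalgebra of $E$ generated by $h(1-h)p$. The algebra $E$ has real rank zero and $K_1(E)=0$. So $B$ has real rank zero, and $K_1(B)=0$ by \eqref{eq:K1}. The element $hp$ multiplies $B$ and is a projection modulo $B$. By \cite[Proposition 3.15]{BP}, there is a projection $q\in hp+B$.

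Now $q\in C$, $q\leq p$ and $p-q\in D$. Passing to a large coordinate $k$, we see that $[p]$ is the sum of two classes coming from the images of $C_k$ and $D_k$ in $A/I$. These classes lift, because $C_k$ and $D_k$ are finite-dimensional.
\end{proof}

Combining Theorem \ref{thm:main} with \cite[Theorem 3.2]{JW}, quoted in the introduction, and with the fact proved there that weak complexity rank at most one implies nuclear dimension at most one, we obtain the non-simple form of the characterization of Jaime and Willett.

\begin{corollary}\label{cor:JW}
A separable unital $C^*$-algebra has real rank zero and nuclear dimension at most one if and only if it is $K_0$-liftable and has weak complexity rank at most one.
\end{corollary}

The $K$-theoretic condition cannot be omitted. To show this, we use two known results. Ozawa \cite{Oz} proved that the cone $CG=C_0(0,1]\otimes G$ over a separable exact $C^*$-algebra $G$ embeds in an AF algebra. Gabe \cite[Section 1.1]{Gabe} proved that, for $G$ separable and exact and $A$ separable and nuclear, two $*$-homomorphisms $G\to A\otimes\OO_2\otimes\KK$ are approximately unitarily equivalent if they induce the same map of ideal lattices.

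\begin{theorem}\label{thm:counter}
Every unital, separable, nuclear, $\OO_\infty$-stable $C^*$-algebra with finitely many ideals has weak complexity rank at most one. Some of these algebras have real rank one. In particular, weak complexity rank one does not imply real rank zero.
\end{theorem}

\begin{proof}
Let $A$ be such an algebra. The map $a\mapsto a\otimes1$ is approximately unitarily equivalent to an isomorphism $A\to A\otimes\OO_\infty$. So it suffices to decompose $A\otimes\OO_\infty$ with respect to finite sets of the form $X\otimes1$.

Fix a copy of $\OO_2\otimes\KK$ in $\OO_\infty$, and a positive contraction $h$ in this copy with spectrum $[0,1]$. Then $1\otimes h$ commutes with $X\otimes1$. The elements $h$ and $1-h$ are approximately unitarily equivalent in $\OO_\infty$, since both have spectrum $[0,1]$; see \cite{BEMSW,BGSW}. It therefore suffices to approximate $X\otimes h$ in a finite-dimensional subalgebra of $\mathcal A=A\otimes\OO_2\otimes\KK$. We identify the ideals of $\mathcal A$ with those of $A$.

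Let $P_1,\dots,P_m$ be the primitive ideals of $A$. Since $P_j$ is prime and there are finitely many ideals, there is a smallest ideal $I_j$ that is not contained in $P_j$. Every ideal $I$ is the sum of the $I_j$ with $I\not\subseteq P_j$. As $\mathcal A$ is purely infinite with finitely many ideals, the ideal $I_j$ of $\mathcal A$ is generated by a projection $e_j$ \cite[Section 2]{PR}.

Embed $C(A/P_j)$ in a separable AF algebra $G_j\subseteq\OO_2$, and let $\psi_j\colon CA\to G_j$ be the resulting map, whose kernel is $CP_j$. Identify $\mathcal A$ with $\mathcal A\otimes\OO_2\otimes M_m$ by an isomorphism that is the identity on the tensor factor $A$, and let $f_{jj}$ be the diagonal matrix units of $M_m$. Define $\varphi,\psi\colon CA\to\mathcal A$ by
$$
\varphi(f\otimes a)=a\otimes f(h),\qquad\psi(c)=\sum_je_j\otimes\psi_j(c)\otimes f_{jj}.
$$
The element $\varphi(c)$ lies in $P_j$ if and only if $c\in CP_j$. Hence $\varphi(c)$ and $\psi(c)$ generate the same ideal, namely the sum of the $I_j$ with $c\notin CP_j$. By Gabe's theorem, $\varphi$ and $\psi$ are approximately unitarily equivalent. The range of $\psi$ lies in an AF subalgebra of $\mathcal A$, so $X\otimes h\subseteq\varphi(CA)$ has the required approximation.

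For an example, let $I$ be a stabilized Bunce--Deddens algebra, so that $I$ is simple and $K_1(I)=\Z$. The corona algebra $Q$ of $I$ is properly infinite, and the exponential map $K_0(Q)\to K_1(I)$ is an isomorphism. Choose a projection $p\in Q$ with nonzero class, and let $A_0$ be the preimage of $\C p+\C(1-p)$ in the multiplier algebra of $I$. Then $A_0$ is unital, separable and nuclear, has finitely many ideals, and has nonzero exponential map. Tensoring with $\OO_\infty$ does not change the six-term exact sequence. So $A_0\otimes\OO_\infty$ is not $K_0$-liftable, and it has real rank one by Theorem \ref{thm:main}.
\end{proof}

We turn to uniform Roe algebras. For a metric space $X$ of bounded geometry, $C_u^*(X)$ is the closure of the bounded operators of finite propagation on $\ell^2(X)$. The complexity rank of $C_u^*|\Z^n|$ is at most $n$ \cite[Appendix A]{WY}. For $n\geq2$, this algebra has $C_u^*|\Z^2|$ as a corner, and the latter does not have real rank zero \cite[Theorem 3.1]{LW}. Theorem \ref{thm:main} therefore gives the exact value.

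\begin{corollary}
For every $n\geq2$, the algebra $C_u^*|\Z^n|$ has real rank one.
\end{corollary}

The next result goes beyond finite asymptotic dimension. Its first assertion is essentially contained in the construction by which Guo, Li, Zhang and Zhu bound the nuclear dimension in the preprint \cite{GLZZ}. Nothing above depends on that preprint.

\begin{corollary}\label{cor:propA}
Let $X$ be a metric space of bounded geometry with Property~A. Then $C_u^*(X)$ has weak complexity rank at most one. Its real rank is zero if it is $K_0$-liftable, and one otherwise.
\end{corollary}

\begin{proof}
Let $\mathcal F$ be a finite self-adjoint set of contractions of finite propagation, and let $0<\delta<1/4$. By \cite[Proposition 3.2]{GLZZ}, there are a partition of $X$ into uniformly bounded sets, functions $h,g\colon X\to[0,1]$, and $V\in C_u^*(X)$ such that
$$
V^*V=1-h,\quad\norm{VV^*-g}\leq\delta,\quad\norm{[h^{1/2},T]}<\delta,\quad\norm{[V,T]}<\delta
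$$
for $T\in\mathcal F$, and such that $h^{1/2}Th^{1/2}$ and $g^{1/2}Tg^{1/2}$ are block diagonal. The algebra $C$ of block diagonal operators is a product of matrix algebras of bounded size, so it is locally finite-dimensional. Up to errors that tend to zero with $\delta$, we have $Th\approx hT\approx h^{1/2}Th^{1/2}\in C$.

Let $q\in C$ be the characteristic function of $\{g>\sqrt\delta\}$. Then $b=qVV^*q\geq(\sqrt\delta-\delta)q$, so $w=b^{-1/2}qV$ is a partial isometry with $ww^*=q$. Moreover, $V\approx qV=b^{1/2}w\approx g^{1/2}w$. Hence
$$
(1-h)T\approx V^*TV\approx w^*g^{1/2}Tg^{1/2}w\in w^*Cw .
$$
The algebra $w^*Cw\cong qCq$ is locally finite-dimensional, so we may take $D=w^*Cw+\C1$. The last assertion follows from Theorem \ref{thm:main}.
\end{proof}

In particular, $C_u^*|\Z^2|$ is a second algebra with weak complexity rank one and real rank one.

\begin{remark}\label{rem:end}
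Both complexity ranks are also defined for infinite ordinals. In that range the number of colors depends on the finite set. Our argument fixes the constant $M$ before the stable lift in Proposition \ref{prop:lift} is chosen, so it does not apply. We do not know whether the formula of Theorem \ref{thm:main} holds for all ordinal ranks. By Corollary \ref{cor:propA}, it does hold for the main geometric examples of infinite rank, the uniform Roe algebras of spaces with finite decomposition complexity, since these spaces have Property~A.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ALL} Q.~An, K.~Li and Z.~Liu, \emph{Complexity rank of AT algebras of real rank zero}, arXiv:2610.09809.

\bibitem{AL} Q.~An and Z.~Liu, \emph{Complexity rank one implies real rank zero}, arXiv:2608.12089.

\bibitem{APTV} R.~Antoine, F.~Perera, H.~Thiel and E.~Vilalta, \emph{Pure $C^*$-algebras}, preprint, 2024.

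\bibitem{BEMSW} S.~Barlak, D.~Enders, H.~Matui, G.~Szab\'o and W.~Winter, \emph{The Rokhlin property vs.\ Rokhlin dimension 1 on unital Kirchberg algebras}, J. Noncommut. Geom. \textbf{9} (2015).

\bibitem{BGSW} J.~Bosa, J.~Gabe, A.~Sims and S.~White, \emph{The nuclear dimension of $\OO_\infty$-stable $C^*$-algebras}, Adv. Math. \textbf{401} (2022).

\bibitem{BP} L.~G.~Brown and G.~K.~Pedersen, \emph{$C^*$-algebras of real rank zero}, J. Funct. Anal. \textbf{99} (1991).

\bibitem{Exel} R.~Exel, \emph{A Fredholm operator approach to Morita equivalence}, $K$-Theory \textbf{7} (1993).

\bibitem{Fell} J.~M.~G.~Fell, \emph{The structure of algebras of operator fields}, Acta Math. \textbf{106} (1961).

\bibitem{Gabe} J.~Gabe, \emph{A new proof of Kirchberg's $\OO_2$-stable classification}, J. Reine Angew. Math. \textbf{761} (2020).

\bibitem{GTY} E.~Guentner, R.~Tessera and G.~Yu, \emph{A notion of geometric complexity and its application to topological rigidity}, Invent. Math. \textbf{189} (2012).

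\bibitem{GLZZ} L.~Guo, K.~Li, J.~Zhang and J.~Zhu, \emph{Nuclear dimension of uniform Roe algebras}, arXiv:2611.18311.

\bibitem{JW} A.~Jaime and R.~Willett, \emph{Complexity rank for $C^*$-algebras}, M\"unster J. Math. \textbf{16} (2023); arXiv:2205.04704.

\bibitem{KR} E.~Kirchberg and M.~R{\o}rdam, \emph{Non-simple purely infinite $C^*$-algebras}, Amer. J. Math. \textbf{122} (2000).

\bibitem{LW} K.~Li and R.~Willett, \emph{Low-dimensional properties of uniform Roe algebras}, J. Lond. Math. Soc. \textbf{97} (2018).

\bibitem{Lor} T.~A.~Loring, \emph{Lifting solutions to perturbing problems in $C^*$-algebras}, Fields Institute Monographs 8, Amer. Math. Soc., 1997.

\bibitem{NTV} P.~W.~Ng, H.~Thiel and E.~Vilalta, \emph{The Global Glimm Property for $C^*$-algebras of topological dimension zero}, preprint, 2025.

\bibitem{Oz} N.~Ozawa, \emph{Homotopy invariance of AF-embeddability}, Geom. Funct. Anal. \textbf{13} (2003).

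\bibitem{PR} C.~Pasnicu and M.~R{\o}rdam, \emph{Purely infinite $C^*$-algebras of real rank zero}, J. Reine Angew. Math. \textbf{613} (2007).

\bibitem{Rob} L.~Robert, \emph{Nuclear dimension and $n$-comparison}, M\"unster J. Math. \textbf{4} (2011).

\bibitem{RT} L.~Robert and A.~Tikuisis, \emph{Nuclear dimension and $\mathcal Z$-stability of non-simple $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{369} (2017).

\bibitem{Ror} M.~R{\o}rdam, \emph{On the structure of simple $C^*$-algebras tensored with a UHF-algebra, II}, J. Funct. Anal. \textbf{107} (1992).

\bibitem{WY} R.~Willett and G.~Yu, \emph{The Universal Coefficient Theorem for $C^*$-algebras with finite complexity}, Mem. Eur. Math. Soc. \textbf{8} (2024).

\end{thebibliography}

\end{document}
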